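\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{Hub coexistence and the end of the scale-free regime\\ in superlinear preferential attachment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Networks in which each new node attaches to $m$ distinct nodes with preference $k^\delta$, $\delta>1$, are believed to end up with exactly $m$ hubs after a long scale-free transient. We determine the final state and the length of the transient rigorously, and both differ from the accepted picture. For $m\ge2$ the links are eventually shared equally by a random number $R$ of hubs. We find all possible values of $R$ for every $m$ and $\delta$, together with the exact asymptotics of the degree distribution. More than $m$ hubs can survive precisely when $\delta$ is below an explicit threshold, equal to $8/5$ for $m=2$, and $R\to\infty$ in probability as $\delta\to1$. We then show that as $\delta\to1$ the preasymptotic regime ends abruptly at $\ln N\simeq s_c/(\delta-1)$, where $s_c=1.5936\ldots$ does not depend on $m$. At this size the degree exponent jumps from $3$ to $1+e^{s_c}\approx5.92$.
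\end{abstract}

\maketitle

\section{Introduction}

A model of network growth raises two questions: what the network eventually becomes, and how large it must be before this shows. For linear preferential attachment~\cite{BA} the power law appears early and persists. If a node of degree $k$ attracts links in proportion to $k^\delta$ with $\delta>1$, the second question is as important as the first. The links eventually condense~\cite{KRL}, and yet a model with $\delta\approx1.15$ describes the Internet well~\cite{ZM}.

For trees the first question is settled~\cite{OS,SV,IL}. For $m\ge2$ links per node the accepted answer is that there are exactly $m$ hubs. Onody and de Castro~\cite{OdC} reported this from simulations. Krapivsky and Krioukov~\cite{KK} developed it into an asymptotic theory in which the network is a slightly distorted \emph{open $m$-book}, with almost every node attached to the same $m$ hubs. They also argued that the approach to this state is slower for smaller $\delta$ and larger $m$. Their calculation assumes that $m$ nodes take almost all the links, and computes corrections to this state. We know of no proof of the assumption, and of no calculation of the size at which the scale-free regime ends, even for trees.

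Here we answer both questions, with proofs. In Section~\ref{sec:asym} we find all possible limiting states and their degree distributions. The open book turns out to be the only possible state just when $\delta$ is large enough. In Section~\ref{sec:pre} we locate the end of the preasymptotic regime as $\delta\to1$ and show that it is a discontinuous transition. Section~\ref{sec:many} combines the two analyses to show that in this limit the open book has vanishing probability. We conclude in Section~\ref{sec:concl}.

\section{Asymptotic degree distribution}\label{sec:asym}

In this section $\delta>1$ is fixed and $N\to\infty$. We recall the case of trees, state our results for several links per node, and then prove them. Throughout, $\eps=\delta-1$, $N_k$ is the number of nodes of degree $k$, and $d_q$ is the $q$th largest degree. A \emph{hub} is a node whose degree tends to infinity.

\subsection{Single link per node}

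For $m=1$ there is almost surely one hub~\cite{OS}. Its degree is $N-o(N)$, and for $j\eps<1$
\begin{equation}\label{tree}
N_{1+j}\simeq N^{1-j\eps}\prod_{l=1}^j\frac{l^\delta}{1-l\eps},
\end{equation}
where $\simeq$ means that the ratio tends to $1$. This was predicted in~\cite{KRL} and proved in~\cite{SV}. The leader wins because nothing limits its share of the new links. With several links per node and no multiple links, a node can take only one of the $m$ new links. This handicap grows with the node's share, and it can outweigh superlinearity.

\subsection{Multiple links per node}

We start from a fixed simple graph with $N_0\ge m$ nodes, none isolated, and number nodes in order of arrival. Each new node picks $m$ hosts one after another, each with probability proportional to $k^\delta$ among the nodes not yet picked. This is the rule analyzed in~\cite{KK}. Let $R$ be the number of hubs, and define
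\begin{equation}\label{thr}
\sigma_{m,r}=\sum_{l=0}^{m-1}\frac1{r-l},\qquad
\delta_{m,r}=\frac{m(r-1)}{r(r-m)\,\sigma_{m,r}}\quad(r>m),\qquad \delta_{m,m}=\infty .
\end{equation}

\textbf{Result 1.} \emph{Let $m\ge2$. Almost surely $R$ is finite, every hub has $k/N\to m/R$, and the degrees of all other nodes have a common finite bound. Moreover,}
\begin{equation}\label{main}
\Pr(R=r)>0\quad\Longleftrightarrow\quad r\ge m\ \text{ and }\ \delta<\delta_{m,r}.
\end{equation}

\textbf{Result 2.} \emph{Let $m\ge2$ and $A=(R/m)^\delta\sigma_{m,R}$. Almost surely, for every $j\ge0$ with $j\eps<1$,}
\begin{equation}\label{counts}
N_{m+j}\simeq N^{1-j\eps}\prod_{l=1}^j\frac{A\,(m+l-1)^\delta}{1-l\eps}.
\end{equation}
\emph{If $j\eps=1$, the factor $N^{1-j\eps}/(1-j\eps)$ is replaced by $\ln N$. If $j\eps>1$, only finitely many nodes ever reach degree $m+j$.}

For $m\ge2$ the thresholds decrease to $1$ as $r$ grows, with $\delta_{m,r}-1\simeq(m-1)/2r$. For $m=2$ and $r=3,4,5,6$ they are $8/5$, $9/7$, $32/27$ and $25/22$, so at $\delta=1.15$ the network can have two, three, four or five hubs. The open book is almost sure only if $\delta\ge\delta_{m,m+1}$, a bound that grows like $m/\ln m$. The exponents in (\ref{counts}) are those predicted in~\cite{KK}. The amplitudes found there for $m=2$ are the case $R=2$, while in general the amplitudes are random.

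The closest earlier result concerns a different process. Bena\"{\i}m, Raimond and Schapira~\cite{BRS} showed that a strongly reinforced random walk on a finite complete graph localizes uniformly on a random number of vertices, with thresholds $(r-1)/(r-2)$. We follow their strategy of classifying the fixed points of a gradient-like rate equation, which has also been used for competing urns~\cite{HHKR}. The new steps are the reduction of a growing network to finitely many competitors, the classification for every $m$, and the treatment of $\delta=\delta_{m,r}$.

\subsection{Finitely many hubs}

We use the standard representation of successive sampling as a race~\cite{Gordon}. Node $v$ has an independent exponential clock $T_v$ of rate $w_v=k_v^\delta$, and the first $m$ clocks to ring select the hosts. Let $\tau$ be the time of the $m$th ring. Given the history $\F_N$ up to size $N$, put
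\[
\pi_v=\Pr(T_v\le\tau),\qquad h_v=\E\min(T_v,\tau),\qquad \rho=\rho_N=\E\tau .
\]
Let $Z$ be the total rate, and $Z'$ the total rate without the $m-1$ largest nodes. Then
\begin{equation}\label{basic}
\pi_v=w_vh_v,\qquad \max\Big(\frac mZ,\frac1{Z'}\Big)\le\rho\le\frac m{Z'},\qquad (1-m\pi_v)\rho\le h_v\le\rho .
\end{equation}
Indeed, clock $v$ rings at rate $w_v$ until time $\min(T_v,\tau)$. Before $\tau$ the total rate of the silent clocks lies between $Z'$ and $Z$, and $\tau$ cannot precede the first ring outside the $m-1$ largest nodes. Finally, $\rho-h_v=\E(\tau-T_v)^+\le\pi_vm/Z'$.

Rates only increase, so $\rho_N$ is nonincreasing. At most $m-1$ clocks ring before $\tau$, so any set of $q$ nodes satisfies
\begin{equation}\label{qset}
(q-m+1)\rho\le\sum_{v\text{ in the set}}h_v .
\end{equation}

If we credit a node with $k^{-\delta}$ whenever it is picked at degree $k$, its mean credit per step is $h_v$. Applying (\ref{qset}) at all later times to the $m$ nodes that are largest at size $N$ gives
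\begin{equation}\label{tail}
\E\Big[\sum_{n\ge N}\rho_n\,\Big|\,\F_N\Big]\le m\sum_{k\ge d_m}k^{-\delta}.
\end{equation}
The total degree is $2mN+O(1)$, so $Z'\le CNd_m^{\,\eps}$. Here and below $C$ and $c$ are positive constants that may change from line to line. The right side of (\ref{tail}) is therefore at most $Cd_m^{-\eps}\le CN/Z'\le CN\rho_N$. Hence $a_N=\E\sum_{n\ge N}\rho_n$ is finite and satisfies $a_N\le CN(a_N-a_{N+1})$, which forces it to decay as a power of $N$. Since $N\rho_{2N}\le\sum_{n\ge N}\rho_n$, Markov's inequality and the Borel--Cantelli lemma along powers of two give $\rho_N=O(N^{-1-\eta})$ almost surely, for some $0<\eta<\min(\eps,1)$.

Now take a node whose degree at size $N$ is at most a given constant. Summing the bound $\pi_v\le k_v^\delta\rho$ over the possible times of its next $j$ links gives
\begin{equation}\label{jlinks}
\Pr\big(\text{it gains $j$ more links before the bound }\rho_n\le Cn^{-1-\eta}\text{ fails}\big)=O(N^{-j\eta}).
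\end{equation}
For newborn nodes and $j\eta>1$ this is summable over $N$. So only finitely many nodes ever reach degree $m+j$. Thus $R<\infty$, and all other degrees have a common bound.

We use the conditional Borel--Cantelli lemma~\cite{Freedman}: a sum of bounded nonnegative adapted variables and the sum of their conditional means either both converge, or both diverge with ratio tending to $1$. Nodes of bounded degree receive $O(N\rho_N)$ links per step on average, so
\begin{equation}\label{mass}
\sum_{\text{hubs}}k_v=mN+O(N^{1-\eta}).
\end{equation}
Every degree is below $N$. Hence $R\ge m$, $d_m\ge(N-o(N))/R$, and $\rho_N=O(N^{-\delta})$.

\subsection{Competition among hubs}

Fix a set $S$ of $r\ge m$ nodes, and let $x_i=k_i/N$ for $i\in S$. On the event that $S$ is the set of hubs, all other nodes together carry a fraction $O(N^{-\eps})$ of the rate. Therefore
\begin{equation}\label{sa}
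x(N+1)-x(N)=\frac{f(x)+\xi_{N+1}+O(N^{-\eps})}{N+1},\qquad f(x)=\pi(x)-x .
\end{equation}
Here $\xi$ is a bounded martingale difference, and $\pi(x)$ refers to the race within $S$ with rates $w_i=x_i^\delta$. We work on the compact convex set where $0\le x_i\le1$ and $\sum x_i\ge m-\frac12$. There at least $m$ coordinates are at least $1/2r$, so $f$ is Lipschitz. The flow $\dot x=f(x)$ preserves this set and the support of $x$.

Let $T_{(l)}$ be the $l$th ring, and define the continuous function
\[
V(x)=-\frac1\delta\,\E\sum_{l=1}^m\ln T_{(l)}-\sum_ix_i .
\]
Writing $T_i$ as a unit exponential divided by $w_i$, we get $x_i\partial_iV=\pi_i-x_i$, a gradient structure familiar from discrete choice theory~\cite{HS}. Thus $\dot V=\sum_{x_i>0}f_i^2/x_i$, and $V$ is a strict Lyapunov function.

We now classify the fixed points. Zero coordinates play no role in the race, so assume that all coordinates are positive. If $r=m$, the only fixed point is $(1,\dots,1)$, and $Df=-I$. Let $r>m$.

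For $i\ne j$, consider the clocks other than $i$ and $j$. Let $F_{ij}(t)$ be the probability that at most $m-2$ of them have rung by time $t$, and $p_{ij}(t)$ the probability that exactly $m-1$ have. Define
\begin{equation}\label{H}
H_{ij}(\omega)=\int_0^\infty e^{-\omega t}F_{ij}\,dt+K_{ij},\qquad K_{ij}=\int_0^\infty e^{-(w_i+w_j)t}p_{ij}\,dt,\qquad e_{ij}(\omega)=-\frac{\omega H_{ij}'(\omega)}{H_{ij}(\omega)} .
\end{equation}
The probability that $\min(T_i,\tau)>t$ is $e^{-w_it}(F_{ij}+e^{-w_jt}p_{ij})$. So one function describes both nodes: $h_i=H_{ij}(w_i)$ and $h_j=H_{ij}(w_j)$. The classification rests on two properties, valid for arbitrary positive rates:
\begin{align}
&e_{ij}'(\omega)>0&&\text{for }0<\omega\le\max(w_i,w_j),\label{mono1}\\
&e_{ij}(w_i)\le e_{il}(w_i)&&\text{if }w_j\le w_l\text{ and }j,l\ne i.\label{mono2}
\end{align}

To prove (\ref{mono1}), drop the indices and put $G(t)=e^{-\omega t}F(t)$ and $I_n=\int t^nG\,dt$. The survival function $F$ of an order statistic of independent exponentials has nonincreasing $F(t)^{1/t}$, by the closure theorem for increasing failure rate average~\cite{BEM}. Hence, with $b=\sqrt{I_1}$, the difference $G(t)-e^{-t/b}$ changes sign at most once, from plus to minus. Its integral against $t$ vanishes, so its integral against $t^2$ is nonpositive. This gives the classical moment bound $I_2\le2b^3$. Next, $\omega H(\omega)$ increases with $\omega$ and equals a probability at $\omega=\max(w_i,w_j)$, so $1/H\ge\omega$. Therefore
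\[
He'=I_1-\omega I_2+\omega I_1^2/H\ \ge\ b^2(1-\omega b)^2>0,
\]
where $\omega b<1$ because $F(t)<1$ for $t>0$.

To prove (\ref{mono2}), note that $F_{ij}$ counts clock $l$ where $F_{il}$ counts the slower clock $j$. So $F_{ij}\le F_{il}$, while $H_{ij}(w_i)=H_{il}(w_i)=h_i$.

At a fixed point $\pi_i=w_i^{1/\delta}$, that is, $h_i=w_i^{-\beta}$ with $\beta=1-1/\delta$. If $w_i<w_j$, then $\beta$ is the average of $e_{ij}$ over $\ln\omega$ between the two rates, and (\ref{mono1}) gives
\begin{equation}\label{bracket}
e_{ij}(w_i)<\beta<e_{ij}(w_j).
\end{equation}

\emph{There are finitely many fixed points.} Three rates $w_j<w_i<w_l$ would give $\beta<e_{ij}(w_i)\le e_{il}(w_i)<\beta$. So the coordinates take at most two values. Once we choose which coordinates are the larger ones, fixed points correspond to solutions of $\pi_i/\pi_j=x_i/x_j$, an equation analytic on $(0,\infty)$ in the ratio of the two values. Large ratios are not solutions, since $x_i=\pi_i\le Cx_i^\delta$ bounds $x_i$ from below. Thus only finitely many ratios $\ge1$ are solutions.

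\emph{Every nonuniform fixed point is linearly unstable.} By (\ref{H}), the matrix $L_{ij}=\partial\pi_i/\partial\ln w_j$ is symmetric, with off-diagonal entries $-c_{ij}$, where
\[
c_{ij}=w_iw_j\int_0^\infty t\,e^{-(w_i+w_j)t}p_{ij}\,dt .
\]
Its rows sum to zero by scale invariance. With $X=\mathrm{diag}(x)$ we have $Df=\delta LX^{-1}-I$, which is similar to $X^{-1/2}(\delta L-X)X^{-1/2}$. It therefore suffices to find a vector on which the quadratic form $\delta L-X$ is positive.

Let $w_i$ be a smallest rate and $w_l$ a largest. For every $j\ne i$ we have $h_j\le h_i$, and $e_{ij}(w_i)\le e_{il}(w_i)<\beta$. Differentiating $\pi_i=w_ih_i$ then gives
\[
\frac{L_{ii}}{\pi_i}=1-e_{ij}(w_i)-\frac{c_{ij}}{w_jh_i}>\frac1\delta-\frac{c_{ij}}{\pi_j}.
\]
Multiply by $\pi_j$ and sum over $j\neq i$, using $\sum_{j\ne i}c_{ij}=L_{ii}$ and $\sum_{j\ne i}\pi_j=m-\pi_i$. The result is
\[
\delta L_{ii}-x_i(1-x_i/m)>0 .
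\]
The left side is the value of $\delta L-X$ on the $i$th unit vector minus $(x_i/m)(1,\dots,1)$.

\emph{The uniform point changes stability at $\delta_{m,r}$.} With unit rates, $e^{-2t}p_{ij}(t)$ is $(r-m)/[r(r-1)]$ times the density of $\tau$, and $\E\tau=\sigma_{m,r}$. So $c_{ij}=(r-m)\sigma_{m,r}/[r(r-1)]$. At $x_i=m/r$ the Jacobian is symmetric. It has eigenvalue $-1$ on constant vectors, and eigenvalue
\begin{equation}\label{eig}
\delta/\delta_{m,r}-1
\end{equation}
on vectors whose coordinates sum to zero.

\subsection{From fixed points to networks}

A bounded recursion (\ref{sa}) with a Lipschitz field, a strict Lyapunov function and finitely many fixed points converges almost surely to one of them (\cite{Benaim}, Propositions 4.1 and 4.2 and Corollary 6.6). The statement is pathwise once $\sum\xi_{N+1}/(N+1)$ converges, so it applies on the event that $S$ is the set of hubs.

No coordinate of the limit is zero. To see this, note that
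\[
\sum_{k<k_v(N)}\frac1k-\sum_{n<N}\frac{\pi_v(n)}{k_v(n)}
\]
is a martingale of bounded variance, and so converges. If $x_v\to0$, then $\pi_v/k_v\le\rho k_v^\eps=o(1/N)$, whence $k_v=N^{o(1)}$. But then $\sum\pi_v/k_v<\infty$, so $k_v$ is bounded and $v$ is not a hub.

In the Appendix we show that $x$ almost surely does not converge to a linearly unstable fixed point, nor to the uniform point when $\delta=\delta_{m,r}$. We also show that $\Pr(R=r)>0$ when $\delta<\delta_{m,r}$. Together with the classification above, this proves Result~1.

For Result~2, the hubs have rates $\simeq(mN/R)^\delta$ and the other nodes have total rate $O(N)$, so $N^\delta\rho_N\to A$. By (\ref{mass}), $N_m\simeq N$. For $k\ge m$, the number of nodes of degree above $k$ has increments of conditional mean $(1+o(1))Ak^\delta N_kN^{-\delta}$, by (\ref{basic}). We apply the conditional Borel--Cantelli lemma successively for $k=m,m+1,\dots$. Each divergent count dominates the next one, so it is $\simeq N_{k+1}$. Summing the increments gives (\ref{counts}) and its two variants.

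\section{Preasymptotic regime}\label{sec:pre}

We now fix $m\ge1$, let $\eps\to0$, and look at sizes $N=\lfloor e^{s/\eps}\rfloor$. Let $s_c=1.5936\ldots$ be the positive root of
\begin{equation}
s_c=2(1-e^{-s_c}).
\end{equation}
Put $\gamma(s)=3$ for $s<s_c$ and $\gamma(s)=1+e^s$ for $s>s_c$. Define the distribution
\begin{equation}\label{Pk}
P_\gamma(k)=(\gamma-1)\frac{\Gamma(m+\gamma-1)\,\Gamma(k)}{\Gamma(m)\,\Gamma(k+\gamma)},\qquad k\ge m,
\end{equation}
which decays as $k^{-\gamma}$. For $\gamma=3$ it is the distribution of linear preferential attachment.

\textbf{Result 3.} \emph{The following limits hold in probability as $\eps\to0$. For every fixed $q$, uniformly on compact subsets of $s>0$,}
\begin{equation}\label{kmax}
\eps\ln d_q\to\begin{cases}-\ln(1-s/2)&\text{if }s\le s_c,\\ s&\text{if }s\ge s_c.\end{cases}
\end{equation}
\emph{The distance $D(s)=\sum_k|N_k/N-P_{\gamma(s)}(k)|$ tends to zero uniformly on compact subsets of $(0,s_c)$, and $\int_{s_c}^{s_1}D(s)\,ds\to0$ for every $s_1>s_c$.}

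The network thus has the degree distribution of the linear model until $\ln N\simeq s_c/(\delta-1)$. There the largest degrees reach $N^{1-o(1)}$ and the exponent jumps to $5.92$. The mean of $P_\gamma$ drops below $2m$, and the deficit shows that a condensate holds a fraction $(e^s-2)/(e^s-1)$ of the received links. This fraction starts at $0.745$.

The exponent $1+e^s$ has the form found by Dorogovtsev and Mendes~\cite{DM} for a linear model with one node of enhanced fitness. Here the fitness $N^\eps=e^s$ is generated by the growth itself. Condensation sets in when it reaches $4.92$, well past the value $2$ at which the condensate fraction above becomes positive.

The constant $s_c$ does not depend on $m$. The dependence on $m$ noted in~\cite{KK} appears after the transition, where a fraction $m/(m+e^s)$ of the nodes has degree above $m$. For $\delta=1.15$ we have $e^{s_c/\eps}\approx4\times10^4$. This number is only indicative, since Result~3 does not control subexponential prefactors.

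To prove Result~3 we measure time by $u_N=\eps\sum_{n=N_0}^{N-1}\rho_n$, and show that
\begin{equation}\label{u}
u_N=u^*(s)+o(1),\qquad u^*(s)=\min\{s/2,\ 1-e^{-s}\}.
\end{equation}
We restrict to $s=\eps\ln N\le s_1$. Error terms are uniform in $N$ and hold with probability tending to one. Constants no longer depend on $\eps$.

\emph{Degrees as functions of $u$.} Let $M_v$ be the credit of node $v$, defined before (\ref{tail}), minus its compensator $\sum_nh_v(n)$. Comparing $\sum k^{-\delta}$ with an integral gives
\begin{equation}\label{kv}
k_v^{-\eps}=1-\eps\sum_nh_v(n)-\eps M_v+O(\eps),
\end{equation}
where $n$ runs over the life of $v$ so far. For $a>0$, the product of $1+ak^{-\delta}$ over the picks of $v$, times $e^{-a\sum h_v}$, is a supermartingale starting at $1$. It is at least $e^{aM_v-a^2}$, so $\Pr(\sup M_v>2a)\le e^{-a^2}$. Take $a=\eps^{-2/3}$ and sum over the $e^{s_1/\eps}$ nodes. Since $h_v\le\rho$, all nodes simultaneously satisfy
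\begin{equation}\label{allv}
k_v(N)^{-\eps}\ge1-(u_N-u_v)-o(1),
\end{equation}
with $u_v=0$ for initial nodes.

Each $M_v$ has bounded variance, so $\eps M_v=o(1)$ for any fixed number $q'$ of oldest nodes. By (\ref{qset}) and (\ref{kv}), the quantities $k_v^{-\eps}-(1-u_N)$ for these nodes sum to at most $(m-1)u_N+o(1)$. By (\ref{allv}) none of them is below $-o(1)$. Letting $q'\to\infty$, we obtain for every fixed $q$
\begin{equation}\label{dq}
d_q^{-\eps}=1-u_N+o(1).
\end{equation}
So (\ref{u}) implies (\ref{kmax}). Since $d_1<N$, we also get $u_N\le1-e^{-s}+o(1)$.

\emph{Upper bound on $u$.} From $Z'\ge2mN-(m-1)d_1-O(1)$ we have $N\rho_N\le m/(m+1)+O(1/N)$ at all sizes, and $N\rho_N\le\frac12+o(1)$ when $d_1=o(N)$. The first bound gives $u_N\le ms/(m+1)+O(\eps)$.

Fix $s_2<s_c$, and take $\eta>0$ so small that
\[
\min\{ms/(m+1),\ (1+\eta)s/2+\eta\}<1-e^{-s}\quad\text{on }(0,s_2].
\]
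Suppose that $u_N$ first exceeds $(1+\eta)s/2+\eta$ at some $s\le s_2$. Then $s\ge\eta$ and $1-u_N\ge e^{-s}+c$, so $d_1=o(N)$ by (\ref{dq}). Hence $N\rho_{N-1}\le\frac12+o(1)$. But crossing the line requires $\rho_{N-1}>\frac12(1+\eta)\ln\frac N{N-1}$, a contradiction. Letting $\eta\to0$ and $s_2\to s_c$ yields $u_N\le u^*(s)+o(1)$.

\emph{Lower bound on $u$.} Put $a_v=\eps\ln(N/v)$. We claim that if $s\ge\eta$ and
\begin{equation}\label{hyp}
u_N-u_v\le(1-\eta)(1-e^{-a_v})+o(1)\quad\text{for all }v\le N,
\end{equation}
then $Z\simeq2mN$. Fix $\alpha>0$ and use (\ref{allv}). Nodes with $a_v\le\alpha$ have $k_v^\eps\le e^\alpha+o(1)$, so their total rate is at most $(2me^\alpha+o(1))N$. Nodes with $a_v>\alpha$ have $k_v^\eps\le e^{a_v-c}$, that is, $k_v\le(N/v)e^{-c/\eps}$. Their total rate is at most $e^{s}Ne^{-c/\eps}(1+\ln N)=o(N)$. Letting $\alpha\to0$ proves the claim, since $Z\ge2mN-O(1)$.

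Now suppose that $u_N$ first falls below $(1-\eta)u^*(s)-\eta$ at size $N$. Then $s\ge\eta$, and for $N_0\le v<N$
\[
u_N-u_v\le(1-\eta)\,[u^*(s)-u^*(s-a_v)]\le(1-\eta)\,u^*(a_v),
\]
because $u^*$ is concave and vanishes at $0$. So (\ref{hyp}) holds, and $\rho_{N-1}\ge\rho_N\ge m/Z\simeq1/2N$. But the same inequality with $v=N-1$ gives $\rho_{N-1}\le\frac12(1-\eta)\ln\frac N{N-1}$. This contradiction proves (\ref{u}).

\emph{The attachment rate.} On a compact subset of $(0,s_c)$, (\ref{u}) gives $u_N-u_v=a_v/2+o(1)$, so (\ref{hyp}) holds for small $\eta$. Also $d_1=o(N)$. Hence $N\rho_N\to\frac12$ uniformly there.

Next fix $s>s_c$, and put $\lambda=e^s>2$ and $n_0=\lfloor Ne^{-1/\sqrt\eps}\rfloor$. For $n_0\le n\le N$, let $nY_n$ be the total degree of the nodes born after size $n_0$. By (\ref{allv}) these nodes have $k^\eps=1+o(1)$. In particular their degrees are $n^{o(1)}$, so $h_v\simeq\rho$ for them. All other nodes have $k^\eps\le\lambda$. Therefore
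\begin{equation}\label{rhoY}
n\rho_n\ge\frac{m}{2m\lambda-(\lambda-1)Y_n}-o(1),
\end{equation}
and
\[
(n+1)\,\E[Y_{n+1}-Y_n\mid\F_n]\ge m-Y_n+n\rho_nY_n-o(1)\ge\frac{(2m-Y_n)\,[m\lambda-(\lambda-1)Y_n]}{2m\lambda-(\lambda-1)Y_n}-o(1).
\]
The last fraction is positive for $Y_n<Y^*=m\lambda/(\lambda-1)<2m$. The martingale part of $Y$ has total variance $O(1/n_0)$, while $\ln(N/n_0)\to\infty$. So for any $\eta>0$, $Y$ reaches $Y^*-\eta$ and afterwards stays above $Y^*-2\eta$. Then (\ref{rhoY}) gives $N\rho_N\ge e^{-s}-o(1)$.

Since $N\rho_N$ is bounded, the integral over $[s_c,s_1]$ of the negative part of $N\rho_N-e^{-s}$ tends to zero. By (\ref{u}), the integral of $N\rho_N-e^{-s}$ itself also tends to zero. Hence
\[
\Delta(N)=\big|N\rho_N-1/(\gamma(s)-1)\big|
\]
tends to zero in both senses claimed for $D$.

\emph{The degree distribution.} Fix $N$ with $s$ bounded away from $0$ and $s_c$, and put $\mu=1/(\gamma(s)-1)$. For fixed $k\ge m$, (\ref{basic}) shows that the conditional mean increment of $N_k$ at size $n<N$ is
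\[
\mathbf 1_{k=m}+\frac\mu n\big[(k-1)N_{k-1}-kN_k\big]+O(|n\rho_n-\mu|)+o(1)
\]
for all but $o(N)$ values of $n$. Without the error terms this recursion is solved by $nP_{\gamma(s)}(k)$. Subtract that solution, solve the linear recursion for the difference, and bound the martingale term by Azuma's inequality. For $\Delta_k(N)=|N_k/N-P_{\gamma(s)}(k)|$ this gives
\[
\Delta_k(N)\le\frac{C_k}N\sum_{n<N}\big[\Delta_{k-1}(n)+\Delta(n)\big]+o(1),
\]
where $\Delta_{m-1}(n)=O(1/n)$. In the variable $s$, the average over $n<N$ is a convolution with an exponential kernel of width $\eps$, which preserves both modes of convergence. By induction every $\Delta_k$ tends to zero. So does $D$, since $P_\gamma$ sums to one. This completes the proof of Result~3.

\section{Open books versus many hubs}\label{sec:many}

Result~1 says that extra hubs are possible, but it leaves open whether they are rare. For slightly superlinear kernels they are the rule.

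\textbf{Result 4.} \emph{For every $m\ge2$, $R\to\infty$ in probability as $\delta\to1$.}

By (\ref{kmax}), many nodes have degree $N^{1-o(1)}$ after the transition. We show that they never fall behind. Fix $q>m$, then a small $\eta>0$, then a large $s_1$, and let $N_1=\lfloor e^{s_1/\eps}\rfloor$. At size $N$ let $v$ be the node of rank $q$, and $T$ the set of $q-1$ nodes ranked above it. Put
\[
y=\eps\ln\frac N{d_q},\qquad g=\frac{N\pi_v}{d_q},\qquad Q=mN-\sum_{j\in T}k_j .
\]
At size $N_1$ we have $y=o(1)$. By (\ref{tail}) and (\ref{kmax}), $\eps\sum_{n\ge N_1}\rho_n\le e^{-s_1/2}$, except with probability at most $2me^{-s_1/2}$ for small $\eps$. We claim that whenever $N\ge N_1$ and $\eta/3\le y\le\eta$,
\begin{align}
Q\ge0.4\,mN\quad&\Longrightarrow\quad\sum_{j\notin T}\pi_j\le gQ/N+CN\rho,\label{i}\\
Q\le0.6\,mN\quad&\Longrightarrow\quad g\ge1.\label{ii}
\end{align}
Both are trivial if $g>3$, so assume $\pi_v\le3e^{-\eta/3\eps}$.

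For (\ref{i}), let $j\notin T$, $j\neq v$. We have $-H_{jv}'(w_v)\le\frac12\E\tau^2\le m^2/Z'^2\le m^2\rho^2$, so $e_{jv}(w_v)\le C\pi_v<\beta$. By (\ref{mono1}), $h_j/h_v\le(w_v/w_j)^\beta$, which means $\pi_j/k_j\le\pi_v/k_v$. Hence
\[
\pi_j\le\frac gN\,(k_j-m)^++m\rho k_j^\eps .
\]
Summing over $j\notin T$ gives (\ref{i}).

For (\ref{ii}), the bound $k^\delta\le N^\eps(k-m)^++mk$ gives $Z\le N^\delta(m+Ce^{-s_1})$. The largest node has degree at least $0.4\,mN/q$, so it carries a fraction $p\ge c$ of $Z$, where $c$ depends only on $m$ and $q$. With probability $p$ it rings first, and the second ring is then slower. Thus $\rho\ge(m+p^2)/Z$, and $N^\delta\rho\ge1+c$ for large $s_1$. Finally, $g\ge N^\delta\rho\,e^{-y}(1-m\pi_v)\ge1$ if $\eta$ is small.

Now cut the growth after $N_1$ into blocks, where a block starting at size $N$ has $\ell=\lfloor N^{3/4}\rfloor$ steps. Consider a block that starts with $\eta/3\le y\le\eta$. It adds $O(\ell N^\eps)$ to the total rate, while $Z'\ge d_q^\delta\ge N^\delta e^{-2\eta/\eps}$. So for large $s_1$ the law of the hosts changes by $o(N^{-1/5})$ within the block, and $\rho$ changes by at most a bounded factor.

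By Azuma's inequality, each of the $q$ largest nodes then gains at least $\ell(\pi_v-N^{-1/5})$ links, and $Q$ grows by at most $\ell(\sum_{j\notin T}\pi_j+N^{-1/5})$. The failure probabilities, summed over all blocks, tend to zero. Consider
\[
W=\ln d_q-\ln\max(Q,\ mN/2)=-y/\eps+O(1).
\]
Use (\ref{i}) if $Q$ attains the maximum at the end of the block, and (\ref{ii}) otherwise. In either case $W$ decreases by at most $\ell(C\rho_N+N^{-7/6})$.

Consequently $y$ rises by at most $Ce^{-s_1/2}+o(1)<\eta/2$ over any run of such blocks. A single block changes $y$ by $o(1)$, so $y$ never reaches $\eta$. Then $d_q\to\infty$, and $R\ge q$ by Result~1. Since $s_1$ can be arbitrarily large, Result~4 follows.

\section{Conclusion}\label{sec:concl}

Superlinear attachment with several distinct hosts per node does produce a degenerate network, with the connectivity transitions predicted in~\cite{KK}. But the condensate need not be the binding of a single open book. It consists of $R$ equal hubs, and a typical new node picks a uniformly random $m$-subset of them. The values that $R$ can take are given exactly by (\ref{main}), and $R$ diverges as the kernel approaches linearity. In the same limit, the exponent $3$ survives until $\ln N\simeq1.5936/(\delta-1)$ and then gives way at once to a much steeper power law.

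Our results concern the rule with $m$ hosts, and do not cover the links between existing nodes used in~\cite{ZM}. Above $s_c$ we proved convergence of the degree distribution only after integration over $s$. We have also not found the law of $R$ at a given $\delta$, which would be needed for a comparison with the simulations of~\cite{OdC}. As $\delta\to1$, the largest possible value of $R$ is $\simeq(m-1)/[2(\delta-1)]$. Does $(\delta-1)R$ have a nonzero limit?

\appendix*
\section{Fluctuations near fixed points}

\subsection{Unstable points}

We use the theorem of Raimond and Tarr\`es~\cite{RT} on nonconvergence to unstable equilibria, which extends that of Pemantle~\cite{Pem}, in the following special case. Let
\[
U_{N+1}-U_N=N^{-1}[\varphi(U_N)+\xi_{N+1}+\chi_{N+1}],
\]
where $\xi$ is a bounded martingale difference and $\chi$ is adapted. Let $\varphi$ be $C^2$ near a zero $U^*$ at which $D\varphi$ has an eigenvalue with positive real part, and let $\xi^+$ be the spectral projection of $\xi$ on the unstable subspace. If on an event $\Omega$ we have $\sum|\chi_N|^2<\infty$ and $\liminf\E[|\xi_{N+1}^+|^2\mid\F_N]>0$, then almost surely on $\Omega$, $U_N$ does not converge to $U^*$.

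The error in (\ref{sa}) need not be square summable when $\delta\le3/2$, so we enlarge the state. Fix $S$, an integer $k_*>m$, and an unstable fixed point $x^*$ with positive coordinates. Let $\Omega$ be the event that $x\to x^*$ and all nodes outside $S$ keep degrees below $k_*$. Put $\nu=N^{-\eps}$. For $1\le k<k_*$, let $z_k$ be $N^{-\delta}$ times the number of nodes of degree $k$ outside $S$, and set $z_0=0$.

In the race with rates $x_i^\delta$, replace the outside nodes by a Poisson stream of rings of rate $B=\sum k^\delta z_k$. The resulting selection probabilities $\tilde\pi(x,B)$ and mean duration $\tilde\rho(x,B)$ are analytic near $(x^*,0)$. The replacement only ignores the removal of at most $m$ outside nodes, each of scaled rate $O(N^{-\delta})$. So on $\Omega$ the vector $U=(x,z,\nu)$ obeys the recursion above with $\chi_N=O(1/N)$ and
\[
\varphi_x=\tilde\pi-x,\qquad
\varphi_{z_k}=-\delta z_k+\nu\big\{\mathbf 1_{k=m}+\tilde\rho\,[(k-1)^\delta z_{k-1}-k^\delta z_k]\big\},\qquad
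\varphi_\nu=-\eps\nu .
\]

At $U^*=(x^*,0,0)$ the Jacobian is block triangular, with diagonal blocks $Df(x^*)$, $-\delta I$ and $-\eps$. Its unstable subspace is that of $Df(x^*)$. This subspace consists of vectors with zero coordinate sum, because $\sum f_i=m-\sum x_i$. In the limit every $m$-subset of $S$ is picked with positive probability, so the limiting covariance of the noise is positive definite on such vectors. The theorem gives $\Pr(\Omega)=0$, and there are only countably many choices of $S$, $k_*$ and $x^*$.

\subsection{The marginal point}

Let $\delta=\delta_{m,r}$ with $r>m$, so that $r\ge3$. Consider the event that $S$ is the set of hubs and $\zeta_i=x_i-m/r\to0$ for all $i\in S$.

In the race within $S$, write $\pi_i-\pi_j=(1+G_{ij}(x))(x_i-x_j)$. The function $G_{ij}$ is analytic, and by (\ref{eig}) it vanishes at the uniform point. By symmetry, on the plane $\sum\zeta_i=0$,
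\[
G_{ij}=-\kappa(\zeta_i+\zeta_j)+O(|\zeta|^2).
\]
To find the sign of $\kappa$, take $w_i=e^\theta$ and all other rates equal to $1$. Then
\[
\ln\frac{\pi_i}{\pi_j}=\theta-\int_0^\theta e_{ij}(e^\phi)\,d\phi=\frac\theta\delta-c\theta^2+O(\theta^3).
\]
Here $c>0$, because $e_{ij}$ has a positive derivative in $\phi$ by (\ref{mono1}), and also increases with $\theta$ through $K_{ij}$. Since $\ln(x_i/x_j)=\theta/\delta$, we get $G_{ij}=-c\delta\theta+O(\theta^2)$. To first order, $\zeta_i+\zeta_j$ is a positive multiple of $\theta$. So $\kappa>0$. The two smallest coordinates satisfy $\zeta_i+\zeta_j\le-c|\zeta|$, and hence $G_{ij}\ge0$ for that pair near the uniform point.

Formula (\ref{H}) also holds in the whole network, where, with rates scaled by $N^{-\delta}$, the outside nodes change $F_{ij}(t)$ and $p_{ij}(t)$ by $O(tN^{-\eps})$. Taking the divided difference of $\omega H_{ij}(\omega)$, we see that the gap $b_N=x_i-x_j$ satisfies exactly
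\[
b_{N+1}=\Big(1+\frac{G_N}{N+1}\Big)b_N+\frac{\xi_{N+1}}{N+1},\qquad G_N=G_{ij}(x)+O(N^{-\eps})\to0 .
\]
Here $|\xi|\le2$, and the conditional variance of $\xi$ is eventually at least some $c>0$.

Start at a fixed size $n$. If at some later size $|G_N|>1/8$ or the variance is below $c$, continue from there with $G=0$ and fair $\pm1$ noise. On our event no such modification occurs once $n$ is large. Put $\Pi_N=\prod_{l=n}^{N-1}(1+G_l/(l+1))$. Then $M_N=b_N/\Pi_N$ is a martingale, and $\Pi_l/\Pi_N$ lies between $(l/N)^{-1/4}$ and $(l/N)^{1/4}$ for $l\ge N$.

It follows that $M_N$ converges. Given $\F_N$, the difference $M_\infty-M_N$ has mean zero, variance at least $c/(N\Pi_N^2)$, and, by Burkholder's inequality, fourth moment at most $C/(N\Pi_N^2)^2$. So it takes each sign with probability at least $c$, and $\Pr(M_\infty\ne0\mid\F_N)\ge c$ for all $N$. By L\'evy's zero--one law, $M_\infty\ne0$ almost surely.

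Thus every gap eventually keeps its sign, and the two smallest hubs are eventually a fixed pair. For this pair, (\ref{mass}) gives $G_N\ge-O(N^{-\eta})$. Then $\Pi_N$ stays away from zero, and so does $b_N=M_N\Pi_N$. This contradicts $\zeta\to0$, so the event has probability zero.

\subsection{Stable points}

Let $\delta<\delta_{m,r}$, and let $x^*$ be the uniform point for the set $S$ of the first $r$ nodes. The Jacobian there is negative definite, so $(x-x^*)\cdot f(x)\le0$ in a ball around $x^*$ of some radius $\vartheta<m/2r$.

With positive probability, from some fixed size up to a large size $n$ the new nodes pick the $m$-subsets of $S$ in cyclic order. Then $|x-x^*|=O(1/n)$, and the degrees outside $S$ are bounded independently of $n$.

Choose $j$ with $j\eps>1$. Stop when $x$ leaves the ball, or when some node outside $S$ has gained $j$ links since size $n$. Until then $\rho_N\le CN^{-\delta}$. By (\ref{jlinks}) with $\eta=\eps$, summed over old and new nodes, the second cause has probability $O(n^{1-j\eps})$. Until the stop (\ref{sa}) also holds, so the conditional mean increment of $|x-x^*|^2$ is at most $C(N^{-\delta}+N^{-2})$. By optional stopping, the first cause has probability $O(n^{-\eps}+n^{-1})/\vartheta^2$.

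For large $n$ the two probabilities sum to less than one. If the process is never stopped, the hubs are exactly the nodes of $S$. Hence $\Pr(R=r)>0$.

\begin{thebibliography}{99}
\bibitem{BA} A.-L. Barab\'asi and R. Albert, Science \textbf{286}, 509 (1999).
\bibitem{KRL} P. L. Krapivsky, S. Redner, and F. Leyvraz, Phys. Rev. Lett. \textbf{85}, 4629 (2000).
\bibitem{ZM} S. Zhou and R. J. Mondrag\'on, Phys. Rev. E \textbf{70}, 066108 (2004).
\bibitem{OS} R. Oliveira and J. Spencer, Internet Math. \textbf{2}, 121 (2005).
\bibitem{SV} S. Sethuraman and S. C. Venkataramani, \emph{On the growth of a superlinear preferential attachment scheme}, arXiv:1704.05568.
\bibitem{IL} T. Iyer and B. Lodewijks, \emph{On the structure of genealogical trees associated with explosive Crump--Mode--Jagers branching processes}, arXiv preprint (2023).
\bibitem{OdC} R. N. Onody and P. A. de Castro, \emph{Nonlinear Barab\'asi--Albert network}, arXiv:cond-mat/0402315.
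\bibitem{KK} P. Krapivsky and D. Krioukov, Phys. Rev. E \textbf{78}, 026114 (2008).
\bibitem{BRS} M. Bena\"{\i}m, O. Raimond, and B. Schapira, \emph{Strongly vertex-reinforced-random-walk on a complete graph}, arXiv:1208.6375.
\bibitem{HHKR} R. van der Hofstad, M. Holmes, A. Kuznetsov, and W. Ruszel, \emph{Strongly reinforced P\'olya urns with graph-based competition}, arXiv:1406.0449.
\bibitem{Gordon} L. Gordon, Ann. Statist. \textbf{11}, 702 (1983).
\bibitem{Freedman} D. Freedman, Ann. Probab. \textbf{1}, 910 (1973).
\bibitem{HS} J. Hofbauer and W. H. Sandholm, Econometrica \textbf{70}, 2265 (2002).
\bibitem{BEM} Z. W. Birnbaum, J. D. Esary, and A. W. Marshall, Ann. Math. Statist. \textbf{37}, 816 (1966).
\bibitem{Benaim} M. Bena\"{\i}m, \emph{Dynamics of stochastic approximation algorithms}, in S\'eminaire de Probabilit\'es XXXIII, Lecture Notes in Math. \textbf{1709} (Springer, 1999), p.~1.
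\bibitem{DM} S. N. Dorogovtsev and J. F. F. Mendes, Phys. Rev. E \textbf{63}, 056125 (2001).
\bibitem{RT} O. Raimond and P. Tarr\`es, \emph{Non-convergence to unstable equilibriums for continuous-time and discrete-time stochastic processes}, arXiv:2311.02978, Sec.~2.2.
\bibitem{Pem} R. Pemantle, Ann. Probab. \textbf{18}, 698 (1990).
\end{thebibliography}

\end{document}
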